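\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathscr T}
\newcommand{\Or}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\title{Poisson symmetries and scattering\\ of the full symmetric Toda system}
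\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chernyakov, Sharygin and Sorin included the Toda field of a real semisimple Lie algebra in a commutative family of vector fields on the maximal compact group. They asked whether these fields descend to the phase space and whether they are Hamiltonian. We show that, for a simple algebra other than $\mathfrak{sl}_2(\R)$, none of their root fields gives a Poisson vector field. We then construct, for every real form, a commutative family of complete rational fields that contains the Toda fields, descends, preserves the Poisson structure and has the largest possible rank. Its Hamiltonian part also has the largest possible rank. The construction rests on a Poisson map that turns the Toda system into a free motion. The same map gives a commuting frame of isospectral Hamiltonian symmetries on a dense open part of every symplectic leaf, and a factorized formula for the scattering of full Lax matrices.
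\end{abstract}

\section{Introduction}

We first fix the notation and define the Toda system; the structure theory that we use can be found in \cite{Kn}.

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a non-compact real semisimple Lie algebra, with involution $\theta$, and put $X^T=-\theta X$. Let $\la\,,\ra$ be an invariant and $\theta$-invariant symmetric form for which $(X,Y)=\la X^T,Y\ra$ is positive definite, for instance the Killing form. Choose a maximal commutative subspace $\fa\subset\fp$, of dimension $r$, with restricted roots $\Delta\supset\Delta_+$, Weyl group $W$ and open positive chamber $C_+$. Put
\[
\fn=\bigoplus_{\alpha\in\Delta_+}\fg_\alpha,\qquad \bar\fn=\fn^T,\qquad \fs=\fa\oplus\bar\fn,\qquad \fb=\fa\oplus\fn .
\]
Let $G$ be the connected adjoint group and $K,A,N,\bar N,S$ the corresponding connected subgroups. Let $Z$ be the centralizer of $\fa$ in $K$, with Lie algebra $\fz$; it is finite when $\fg$ is split. For every open Weyl chamber $C$ the map $(k,\Lambda)\mapsto\Ad_k\Lambda$ identifies $K/Z\times C$ with the set $\fp_\reg$ of regular elements of $\fp$. The $K$-orbits in $\fp$ are called \textit{isospectral manifolds}. The regular ones have dimension
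\[
\nu=\dim K-\dim Z=\dim\fn .
\]

Let $M:\fg\to\fk$ be the projection along $\fs$, so that $M(H+X+X^T)=X-X^T$ for $H\in\fa$, $X\in\fn$. The \textit{full symmetric Toda system} is
\begin{equation}\label{eq:toda}
\dot L=[M(L),L],\qquad L\in\fp .
\end{equation}
The form $\la\,,\ra$ identifies each of the spaces $\fp$ and $\fb$ with $\fs^*$. Both therefore carry the bracket $\{f,h\}(\xi)=\xi([df,dh])$, whose symplectic leaves are the coadjoint orbits of $S$. We write $\ind\fs$ for the codimension of a generic leaf. The Hamiltonian field of $f$ is $X_f=\{f,\cdot\}$, and \eqref{eq:toda} corresponds to $f=\frac12\la L,L\ra$. A vector field is \textit{Poisson} if it preserves the bracket.

Define $\kappa:G\to K$ by the Iwasawa decomposition $g\in S\kappa(g)$. The right action $k\cdot g=\kappa(kg)$ of $G$ on $K$ is generated by the \textit{generalised Toda fields} of \cite{CSS},
\[
\T^X(k)=M(\Ad_kX)\,k,\qquad X\in\fg .
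\]
For $\Lambda\in\fa$ the map $k\mapsto\Ad_k\Lambda$ takes $\T^\Lambda$ to \eqref{eq:toda}.

In \cite{CSS} the fields $\T^{e_\alpha}$, $e_\alpha\in\fg_\alpha$, are multiplied by ratios of matrix coefficients so as to commute with all $\T^H$, $H\in\fa$. Suitable fields of this kind, attached to commuting root vectors, commute with each other. Two questions are raised there: whether the fields descend to $\fp$ in the non-split case, and whether they or their combinations are Hamiltonian. For $\mathfrak{sl}_n$ the construction later produced a solvable algebra of symmetries of full rank \cite{CST1} and an action of the stochastic group \cite{CST2}. These results do not involve the Poisson structure. Our main theorem gives commutativity, full rank and the Poisson property at once, for all real forms.

\begin{theorem}\label{th:main}
Let $C$ be an open Weyl chamber. There is an open $Z$-invariant set $\mathcal U\subset K\times C$, dense in every $K\times\{\Lambda\}$, and a $\nu$-dimensional real space $\mathscr A$ of vector fields on $\mathcal U$, tangent to $K$ and rational in $(k,\Lambda)$, with the following properties.
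\begin{enumerate}
\item[(i)] The fields in $\mathscr A$ commute and are complete, and $\T^H\in\mathscr A$ for all $H\in\fa$.
\item[(ii)] They descend to the open dense set $\mathcal U/Z\subset\fp$. At each of its points they span the tangent space of the isospectral manifold.
\item[(iii)] All the descended fields are Poisson.
\item[(iv)] The Hamiltonian ones form a subspace of dimension $\nu-\ind\fs$. At each point they span the space of vectors tangent both to the leaf and to the isospectral manifold.
\end{enumerate}
\end{theorem}

By (ii) and (iv), neither rank can be increased. For the split form of $E_8$, for example, the Toda fields and a commutative set of root vectors can supply at most $8+36$ independent fields. Theorem~\ref{th:main} gives $\dim K=120$ commuting fields, all of them Hamiltonian. Near a single generic point such a frame is provided by the usual local normal forms; the content of the theorem is that it can be made explicit, rational and complete.

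The Hamiltonian part of the theorem has an analytic version on every leaf, however singular. For a leaf $\Or$, let $I$ be the smallest set of simple roots whose span contains all the roots that occur in elements of $\Or$. Let $\fa_I\subset\fa$ be the span of the coroots of $I$, and $C_I\subset\fa_I$ its open positive chamber.

\begin{theorem}\label{th:leaf}
Let $\Or\subset\fp$ be a leaf of dimension $2d$. There are $\Lambda_0\in\fa$ orthogonal to $\fa_I$ and an open subset of full measure in $\Or$, with finitely many components, such that the following holds. Each component is mapped diffeomorphically onto $C_I\times\fa_I\times\R^{2(d-|I|)}$ by analytic Darboux coordinates $(\Lambda,\varphi,p,q)$, and $L$ is $K$-conjugate to $\Lambda_0+\Lambda$. In particular, the coordinate fields along $\varphi,p,q$ are $2d-|I|$ commuting complete Hamiltonian symmetries of \eqref{eq:toda}.
\end{theorem}

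The root fields of \cite{CSS} cannot be used for these purposes, whatever multiplier one takes.

\begin{theorem}\label{th:no}
Let $\fg$ be simple and not isomorphic to $\mathfrak{sl}_2(\R)$. Let $0\ne X\in\fg_\alpha$, and let $f\not\equiv0$ be a smooth function on an open subset of $K\times C$. Then $f\T^X$ does not descend to a Poisson vector field on an open subset of $\fp$. If $\dim\fg_\alpha>1$, it does not descend at all.
\end{theorem}

In section 2 we express the Poisson bracket through the fields $\T^X$, find Hamiltonian combinations of the fields of \cite{CSS}, and prove Theorem~\ref{th:no}. Section 3 contains the Poisson map and the proof of Theorem~\ref{th:main}. In section 4 we prove Theorem~\ref{th:leaf} and compute the scattering map. Section 5 treats $\mathfrak{sl}_4$ explicitly, and the last section compares the results with earlier work.

\section{Poisson properties of Toda fields}

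Choose an orthonormal basis $H_i$ of $\fa$, and let $\partial_i$ be the derivative in $\Lambda$ along $H_i$. Choose orthonormal bases $e_\alpha^j$ of the root spaces with $e^j_{-\alpha}=(e^j_\alpha)^T$. We regard functions on $\fp_\reg$ as functions on $K\times C$. It turns out that the Poisson tensor is the image of the rational dynamical $r$-matrix of \cite{EV} under the representation $\T$.

\begin{prop}\label{pr:r}
For functions $f,h$ on an open subset of $\fp_\reg$,
\begin{equation}\label{eq:r}
\{f,h\}=\sum_i\bigl(\partial_if\;\T^{H_i}h-\T^{H_i}f\;\partial_ih\bigr)
+\sum_{\alpha\in\Delta,\,j}\frac{\T^{e^j_{-\alpha}}f\;\T^{e^j_\alpha}h}{\alpha(\Lambda)} .
\end{equation}
\end{prop}

\begin{proof}
It is enough to take $f=\la L,Y\ra$ and $h=\la L,Y'\ra$ with $Y,Y'\in\fs$. Fix $(k,\Lambda)$ and put $y=\Ad_k^{-1}Y$, $y'=\Ad_k^{-1}Y'$. The left side of \eqref{eq:r} is $c=\la\Lambda,[y,y']\ra$.

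Define $D\in\fg$ by $\T^Xf=\la D,X\ra$ at this point. Then $D$ is orthogonal to $\fz$ and to $\Ad_k^{-1}\fs$. For $X\in\fk$ we have $\T^Xf=\la X,[\Lambda,y]\ra$, so $D=[\Lambda,y]+P$ with $P\in\fp$. In the same way $h$ gives $D'=[\Lambda,y']+P'$.

Let $R$ be the inverse of $\ad_\Lambda$ on the root spaces and zero on $\fa\oplus\fz$. It is skew and maps $\fp$ to $\fk$, so $\la RP,P'\ra=0$. Also $R[\Lambda,y]=y-y_0$, where $y_0$ is the component of $y$ in $\fa\oplus\fz$. Using $\la y,D'\ra=\la y',D\ra=0$ we get
\[
\la R[\Lambda,y],[\Lambda,y']\ra=-c,\qquad
\la R[\Lambda,y],P'\ra=c-\la y_0,D'\ra,\qquad
\la RP,[\Lambda,y']\ra=c+\la y_0',D\ra .
\]
Adding these equalities gives $c=\la y_0,D'\ra-\la y'_0,D\ra+\la RD,D'\ra$. Since $\partial_if=\la H_i,y\ra$, this is \eqref{eq:r}.
\end{proof}

Suppose for a moment that $\fg$ is split. Take an irreducible representation with highest weight $\varpi$, highest vector $v^+$, and a scalar product for which $X^T$ is adjoint to $X$. In our conventions the functions of \cite{CSS} are $F_v(k)=(kv,v^+)$, defined on a finite cover of $K$. The covector $(\cdot,v^+)$ is an eigenvector of $\fs$, so
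\begin{equation}\label{eq:F}
\T^XF_v=F_{Xv}-\varpi\bigl((\Ad_kX)_\fa\bigr)F_v ,
\end{equation}
where the subscript denotes the component in $\fa$. For a weight vector $v$, the field $(F_{e_{-\alpha}v}/F_v)\T^{e_\alpha}$ is one of the symmetries of \cite{CSS}.

\begin{cor}\label{co:ham}
Let $\fg$ be split, and let $v_i$ be vectors of weights $\mu_i$ in representations of highest weights $\varpi_i$. Suppose that the real numbers $a_i$ satisfy $\sum a_i\mu_i=\sum a_i\varpi_i=0$. Then $f=\sum a_i\log|F_{v_i}|$ is a first integral, and
\[
X_f=\sum_i\sum_{\alpha\in\Delta}\frac{a_i}{\alpha(\Lambda)}\,\frac{F_{e_{-\alpha}v_i}}{F_{v_i}}\,\T^{e_\alpha}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:F}, $\T^Xf=\sum a_iF_{Xv_i}/F_{v_i}$, which vanishes for $X\in\fa$. Moreover $f$ does not depend on $\Lambda$. Substitute this in \eqref{eq:r}.
\end{proof}

Thus certain sums of the fields of \cite{CSS} are Hamiltonian. To see that the individual terms are not, we return to an arbitrary real form. The representation theory of $\mathfrak{sl}_2$ gives the following fact:
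\begin{equation}\label{eq:sl2}
\text{if $0\neq Y\in\fg_{-\beta}$ and $(\gamma,\beta)>0$, then $\ad_Y$ is injective on $\fg_\gamma$.}
\end{equation}

\begin{lemma}\label{le:root}
Let $\gamma$ be a positive root that is not simple, and let $0\ne X\in\fg_\gamma$. There are positive roots $\beta,\beta'$ with $\beta+\beta'=\gamma$, and vectors $Y\in\fg_{-\beta}$, $Y'\in\fg_{-\beta'}$, such that $\la X,[Y,Y']\ra\ne0$.
\end{lemma}

\begin{proof}
Take a simple root $\beta$ with $(\gamma,\beta)>0$ and any $0\ne Y\in\fg_{-\beta}$. By \eqref{eq:sl2}, $[X,Y]\neq0$. Hence $\beta'=\gamma-\beta$ is a root, and its height is positive. Take $Y'=[X,Y]^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no}]
We may assume that $f$ has no zeros. The image of $\T^X(k)$ in $\fp$ is
\[
V_X(k,\Lambda)=[M(\Ad_kX),\Ad_k\Lambda].
\]
It is analytic on the connected manifold $K\times C$, and $V_X(kz,\Lambda)=V_{\Ad_zX}(k,\Lambda)$ for $z\in Z$. If $w\in K$ normalizes $\fa$ and $w\alpha>0$, then
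\begin{equation}\label{eq:Vw}
V_X(w,\Lambda)=-\alpha(\Lambda)(X_w+X_w^T),\qquad X_w=\Ad_wX .
\end{equation}

Suppose that $\dim\fg_\alpha>1$. If $X'\in\fg_\alpha$ is orthogonal to $X$ and to $[\fz,X]$, then $[X,X'^T]\in\fa\oplus\fz$ is orthogonal to $\fa\oplus\fz$. It therefore vanishes, and $X'=0$ by \eqref{eq:sl2}. So there is $E\in\fz$ with $[E,X]$ not proportional to $X$. If $f\T^X$ descends, then $fV_X$ is constant along $k\exp(tE)$. Hence $V_{[E,X]}\wedge V_X=0$ on an open set, and by analyticity everywhere. This contradicts \eqref{eq:Vw}.

Now let $\dim\fg_\alpha=1$. The identity component $Z^0$ fixes $X$, so $V_X$ is an analytic vector field $V$ on the connected covering $K/Z^0\times C$ of $\fp_\reg$. If $f\T^X$ descends, then $f$ is locally a function on this covering wherever $V\ne0$. Let $\pi$ be the Poisson tensor. The difference $\mathscr L_{fV}\pi-f\mathscr L_V\pi$ equals $\pm V\wedge X_f$. So if $fV$ is Poisson, then
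\begin{equation}\label{eq:wedge}
V\wedge\mathscr L_V\pi=0
\end{equation}
on an open set, and hence everywhere.

Choose $w$ such that $\gamma=w\alpha$ is dominant. We claim that $\gamma$ is not simple. For $r\ge2$ this holds because $\Delta$ is irreducible. If $r=1$ and $\gamma$ were simple, then $[\fg_{-\gamma},\fg_{-\gamma}]=0$, so $2\gamma$ would not be a root by Lemma~\ref{le:root}. This would give $\dim\fp=2$ and $\fg\cong\mathfrak{sl}_2(\R)$.

The linear tensor $\pi$ vanishes at $\Ad_w\Lambda\in\fa$. At the point $(w,\Lambda)$ we thus have, for $Y,Y'\in\fs$,
\[
V(Y)=-\alpha(\Lambda)\la X_w,Y\ra,\qquad (\mathscr L_V\pi)(Y,Y')=-\alpha(\Lambda)\la X_w,[Y,Y']\ra .
\]
Apply Lemma~\ref{le:root} to $X_w$. It gives $Y,Y'$ with $V(Y)=V(Y')=0$ and $(\mathscr L_V\pi)(Y,Y')\neq0$. Since $V\ne0$ at this point, this contradicts \eqref{eq:wedge}.
\end{proof}

\section{The commutative family of Poisson fields}

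Write an element of $\fb$ as $B=\Lambda+\sum_{\alpha>0}B_\alpha$, and let $\fb_\reg$ be the set where $\Lambda\in\fa$ is regular. For $B\in\fb_\reg$ there is a unique $n\in N$ with $B=\Ad_n\Lambda$. Put
\[
\Omega(B)=\Ad_{\kappa(n)}\Lambda\in\fp .
\]
By the Bruhat decomposition, $(n,z)\mapsto\kappa(n)z$ is a diffeomorphism of $N\times Z$ onto the open dense set $K^\circ=K\cap SZN$. So for each chamber $C$, the map $\Omega$ is an analytic diffeomorphism of $C+\fn$ onto an open dense set $U_C\subset\fp$.

For fixed $\Lambda$ this is, up to conventions, the linearizing chart of \cite{LST,MT}. We need its behaviour when $\Lambda$ varies. For $H\in\fa$ put $\lambda_H(B)=\la H,\Lambda\ra$.

\begin{theorem}\label{th:omega}
Identify $\fb$ and $\fp$ with $\fs^*$. Then $\Omega(B)$ lies in the leaf of $B$, and $\Omega$ is a Poisson map. It takes the Hamiltonian flow $B\mapsto\Ad_{\exp(-tH)}B$ of $\lambda_H$ to the flow of $\T^H$. It takes the free motion with Hamiltonian $\frac12\la\Lambda,\Lambda\ra$ to the Toda flow.
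\end{theorem}

\begin{proof}
Put $k=\kappa(n)$ and $s=kn^{-1}\in S$. Then $\Omega(B)=\Ad_sB$. The projection $\fg\to\fs^*$ is $S$-equivariant, so on $\fs^*$ the map has the form $\xi\mapsto\Ad^*_{s(\xi)}\xi$. This proves the first claim.

Consider the $\fs$-valued form $\eta=s^{-1}ds$ on $\fb_\reg$. We have
\[
k^{-1}dk=\Ad_n^{-1}\eta+n^{-1}dn .
\]
Since $\Lambda$ is orthogonal to both $\fk$ and $\fn$, pairing with $\Lambda$ gives $\la B,\eta\ra=0$, that is, $\xi(\eta)=0$. We differentiate this identity and use the Maurer--Cartan equation. For tangent vectors $U,U'\in\fs^*$ we obtain
\begin{equation}\label{eq:closed}
U(\eta(U'))-U'(\eta(U))-\xi([\eta(U),\eta(U')])=0 .
\end{equation}

The symplectic form of the leaf is $\omega(\ad^*_Y\xi,\ad^*_{Y'}\xi)=\xi([Y,Y'])$, where $(\ad_Y^*\xi)(Y')=-\xi([Y,Y'])$. For $U=\ad^*_Y\xi$ we have $d\Omega(U)=\Ad_s^*\ad^*_{Y+\eta(U)}\xi$, and similarly for $U'=\ad^*_{Y'}\xi$. Since $\omega$ is $S$-invariant,
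\begin{align*}
\Omega^*\omega(U,U')&=\xi([Y+\eta(U),Y'+\eta(U')])\\
&=\omega(U,U')-U(\eta(U'))+U'(\eta(U))+\xi([\eta(U),\eta(U')]) .
\end{align*}
By \eqref{eq:closed} this equals $\omega(U,U')$. Thus $\Omega$ is symplectic on every leaf, and hence Poisson.

Finally, the flow of $\lambda_H$ replaces $n$ by $e^{-tH}ne^{tH}$, and
\begin{equation}\label{eq:flow}
\kappa(e^{-tH}ne^{tH})\,z=\kappa\bigl(\kappa(n)z\,e^{tH}\bigr),\qquad z\in Z .
\end{equation}
The right side is the flow of $\T^H$. The last claim follows from $\la\Omega(B),\Omega(B)\ra=\la\Lambda,\Lambda\ra$.
\end{proof}

The spectrum of $L$ has now become a linear function on $\fs^*$, and it remains to choose coordinates adapted to it. We regard elements of $\fs$ as linear functions. A rational function $F$ on $\bar\fn^*\cong\fn$ is \textit{homogeneous of weight} $\gamma$ if $F(\Ad_aB)=a^\gamma F(B)$ for $a\in A$. Then $\gamma$ lies in the root lattice, and $\{\lambda_H,F\}=-\gamma(H)F$.

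The next lemma uses the cascade of orthogonal roots \cite{J,Ko}; see \cite{W} for restricted roots. We give a proof because we need to know the range of the coordinates over $\R$.

\begin{lemma}\label{le:cascade}
There are homogeneous rational functions $p_1,q_1,\dots,p_m,q_m,c_1,\dots,c_e$ that map an open dense subset of $\bar\fn^*$ diffeomorphically onto $\R^{2m}\times(\R\setminus0)^e$. They satisfy $\{p_i,q_j\}=\delta_{ij}$, and all their other brackets vanish.
\end{lemma}

\begin{proof}
We prove this for all algebras $\fu=\bigoplus_{\gamma\in\Delta'\cap\Delta_+}\fg_{-\gamma}$, where $\Delta'$ is the intersection of $\Delta$ with a subspace of $\fa^*$. We use induction on the rank of $\Delta'$.

Let $\beta$ be the highest root of an irreducible component of $\Delta'$. For positive $\gamma\in\Delta'$, the number $2(\gamma,\beta)/(\beta,\beta)$ is $0$, $1$ or $2$, and it is $2$ only for $\gamma=\beta$. This gives a grading $\fu=\fu_0\oplus\fu_1\oplus\fu_2$. Here $\fu_2=\fg_{-\beta}$ is central, and $\fu_0$ is the algebra attached to $\Delta'\cap\beta^\perp$.

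For $E\in\fg_\beta\cong\fu_2^*$ define an operator on $\fu_1$ by $J_EY=[E,Y]^T$. The bracket of $Y,Y'\in\fu_1$ is the following function of $E$:
\[
\omega_E(Y,Y')=\la E,[Y,Y']\ra=(J_EY,Y') .
\]
Since $[E^T,Y]=0$, we have $|J_EY|^2=([[E^T,E],Y],Y)=\frac12|\beta|^2|E|^2|Y|^2$. Choose $E_1$ with $\frac12|\beta|^2|E_1|^2=1$. Then $J=J_{E_1}$ is skew and orthogonal, so it is a complex structure. Polarization in $E$ gives
\begin{equation}\label{eq:tame}
\omega_E(Y,JY)=\tfrac12|\beta|^2(E,E_1)\,|Y|^2 .
\end{equation}
Take a basis $c_1,c_2,\dots$ of $\fu_2$ with $c_1(E)=(E,E_1)$.

The operator $J$ permutes the root spaces, so $\fu_1$ has an orthonormal basis of root vectors $Y_1,JY_1,\dots,Y_l,JY_l$. By \eqref{eq:tame}, if $c_1\ne0$ then $\omega_E$ is nondegenerate on the span of the first $j$ pairs, for every $j$. We can therefore run the symplectic Gram--Schmidt process. At step $j$ we apply the projection
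\[
Y\mapsto Y-\sum_{i<j}\bigl(\{Y,q_i\}p_i-\{Y,p_i\}q_i\bigr)
\]
to $Y_j$ and $JY_j$. We call the first result $q_j$, and divide the second by its bracket with $q_j$ to get $p_j$. The resulting canonical pairs are homogeneous. They are obtained from the basis of $\fu_1$ by a matrix which is rational in $c$, and which is defined and invertible wherever $c_1\neq0$.

For $X\in\fu_0$, the derivation $\{X,\cdot\}$ kills the $c_j$. It acts on the $\R(c)$-span of the $p_i,q_i$ as an element of the symplectic Lie algebra. This action is given by the bracket with a unique quadratic form, namely
\[
Q_X=\frac12\sum_i\bigl(p_i\{X,q_i\}-q_i\{X,p_i\}\bigr).
\]
So $\tilde X=X-Q_X$ commutes with all $p_i,q_i,c_j$. If $X$ is a root vector, then $\tilde X$ is homogeneous of the same weight. The function $\{\tilde X,\tilde X'\}=\{\tilde X,X'\}$ commutes with $p_i,q_i$ and differs from $[X,X']$ by a quadratic form. Hence it equals $\widetilde{[X,X']}$.

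Thus $(c,p,q,\tilde X)$ is a Poisson diffeomorphism of $\{c_1\ne0\}\subset\fu^*$ onto the product of $\{c_1\ne0\}\subset\fu_2^*$, the standard $\R^{2l}$, and $\fu_0^*$. Remove the zeros of the remaining $c_j$ and apply the induction hypothesis to $\fu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\fn^\circ\subset\fn$ be the part of the domain in Lemma~\ref{le:cascade} where all $q_i\ne0$. Put
\begin{equation}\label{eq:coord}
u_i=\log|q_i|,\qquad v_i=p_iq_i,\qquad \zeta_j=\log|c_j| ,
\end{equation}
and denote these $\nu$ functions together by $y_1,\dots,y_\nu$. Then $(\Lambda,y)$ maps each component of $C+\fn^\circ$ diffeomorphically onto $C\times\R^\nu$.

Let $\gamma_i$ and $\beta_j$ be the weights of $q_i$ and $c_j$. The weight of $v_i$ is zero because $\{p_i,q_i\}=1$. So, up to antisymmetry, the only nonzero brackets of the coordinates are
\begin{equation}\label{eq:const}
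\{v_i,u_i\}=1,\qquad \{\lambda_H,u_i\}=-\gamma_i(H),\qquad \{\lambda_H,\zeta_j\}=-\beta_j(H).
\end{equation}
In particular, the Poisson tensor has constant coefficients.

Identify $K^\circ\times C$ with $(C+\fn)\times Z$ by $(\kappa(n)z,\Lambda)\mapsto(\Ad_n\Lambda,z)$. Let $\mathcal U$ correspond to $(C+\fn^\circ)\times Z$. Let $\mathscr A$ be spanned by the fields $\partial/\partial y_a$, taken with $\Lambda$ and $z$ fixed. These fields commute, are complete and are $Z$-invariant. By \eqref{eq:flow} and \eqref{eq:const},
\[
\T^H=-\sum_i\gamma_i(H)\frac\partial{\partial u_i}-\sum_j\beta_j(H)\frac{\partial}{\partial\zeta_j}\in\mathscr A .
\]
The projection to $\fp$ is $(B,z)\mapsto\Omega(B)$, so (i) and (ii) follow. Constant fields preserve a constant tensor and $\Omega$ is Poisson, which gives (iii).

A constant field is Hamiltonian exactly when it lies in the image of the constant Poisson tensor, and its Hamiltonian can then be taken linear in $(\Lambda,y)$. This image has dimension $r+\nu-\ind\fs$. The map $H\mapsto X_{\lambda_H}$ is injective, so $d\Lambda$ maps the image onto $\fa$. The kernel has dimension $\nu-\ind\fs$, which proves (iv).

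It remains to check rationality. The Gauss factors of $k\in K^\circ$,
\[
k=\bar n\,g_0\,n',\qquad \bar n\in\bar N,\quad g_0=az\in AZ,\quad n'\in N,
\]
are rational functions of $k$. Here $k=\kappa(n)z$ with $n=zn'z^{-1}$. Hence $B=\Ad_a^{-1}\hat B$, where $\hat B=\Ad_{g_0n'}\Lambda$ is rational in $(k,\Lambda)$. For $0\ne X\in\fg_\alpha$ the function $a^{2\alpha}=|\Ad_{g_0}X|^2/|X|^2$ is rational as well. A homogeneous function of weight $\gamma$ satisfies $F(B)=a^{-\gamma}F(\hat B)$. So $q_i^2$, $v_i$ and $c_j^2$ are rational, and so are the forms $dy_a$. The form $z^{-1}dz$ is rational too, since it is the $\fz$-component of $g_0^{-1}dg_0$. Our fields belong to the frame dual to the rational coframe $(d\Lambda,dy,z^{-1}dz)$, and are therefore rational.
\end{proof}

\section{Arbitrary leaves and scattering}

On a singular leaf we replace the cascade by a polarization. We use the following theorem of Vergne and Pukanszky, which holds for every simply connected completely solvable group $S$; see \cite{Be}.

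\smallskip\noindent
\textit{For every $\xi\in\fs^*$ the stabilizer $S_\xi$ is connected. There is a subalgebra $\fq\subset\fs$ which is a maximal isotropic subspace for $\xi([\,,])$ and for which $Q=\exp\fq$ satisfies $\Ad^*_Q\xi=\xi+\fq^\perp$.}

\smallskip\noindent
It follows that $S_\xi\subset Q$, and that $(g,\chi)\mapsto\Ad_g^*\chi$ identifies $S\times_Q(\xi+\fq^\perp)$ with the orbit of $\xi$.

\begin{proof}[Proof of Theorem \ref{th:leaf}]
We may assume that $d>0$. The component $\Lambda_0$ of $L\in\Or$ in the orthogonal complement of $\fa_I$ in $\fa$ is constant, since the corresponding linear functions have zero Hamiltonian fields on $\Or$. The set $\Or-\Lambda_0$ is a leaf for the semisimple part of the centralizer of this complement. Passing to that algebra, we may assume that $I$ consists of all simple roots. In the first two steps we regard $\Or$ as a subset of $\fb$.

\textit{Step 1: for every simple root $\alpha$, the component $B_\alpha$ is not identically zero on $\Or$.} The linear span of $\Or$ is an $\fs$-submodule of $\fs^*$, so it is graded by the weights of $\fa$. Suppose that it contains $0\ne X\in\fg_\gamma$ with $\gamma$ not simple. In the notation of Lemma~\ref{le:root}, it then contains the nonzero vectors $[Y,X]\in\fg_{\beta'}$ and $[Y',X]\in\fg_\beta$. The claim follows by induction on the height.

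\textit{Step 2: coordinates.} Choose $\xi\in\Or$ and $\fq$ as above, and let $\fa_\fq$ be the projection of $\fq$ to $\fa$. We first arrange that $\fa_\fq\subset\fq$.

Every $Y\in\fs$ is $\bar N$-conjugate to $H+Y_0$, where $H$ is its $\fa$-component and $Y_0\in\bar\fn$ commutes with $H$; one removes the other root components in order of height. In particular, the semisimple part $Y_{\mathrm{ss}}$ lies in $\fs$. Let $Y\in\fq$. Since $\ad Y_{\mathrm{ss}}$ is a polynomial in $\ad Y$ without constant term, $[Y_{\mathrm{ss}},\fq]\subset[\fq,\fq]\subset\ker\xi$. By maximality, $Y_{\mathrm{ss}}\in\fq$.

Take $H\in\fa_\fq$ such that every root vanishing at $H$ vanishes on $\fa_\fq$. After conjugating $\xi$ and $\fq$ by an element of $\bar N$, we have $H\in\fq$. Then $\fq$ is stable under $\ad_H$, so each $H'\in\fa_\fq$ is the projection of an element of $\fq$ commuting with $H$. The semisimple part of that element is $H'$. Thus $\fq=\fa_\fq\oplus(\fq\cap\bar\fn)$.

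A proper subalgebra of $\bar\fn$ is smaller than its normalizer. So we can pass from $\fq\cap\bar\fn$ to $\bar\fn$ through a chain of subalgebras, each an ideal in the next, by adding vectors $Y_1,\dots,Y_l$ one at a time. We can choose them so that $[H,Y_j]=\mu_j(H)Y_j$ for $H\in\fa_\fq$. Let $\fa'$ be a complement to $\fa_\fq$ in $\fa$. Then
\[
\sigma(t,x)=\exp(t)\exp(x_lY_l)\cdots\exp(x_1Y_1),\qquad t\in\fa',\ x\in\R^l,
\]
is a global section of $S\to S/Q$. Hence $\Or$ is parametrized by $\Ad^*_{\sigma(t,x)}\chi$ with $\chi\in\xi+\fq^\perp$.

A tangent vector to $S\times(\xi+\fq^\perp)$ has the form $(gY,\ad_E^*\chi)$ with $Y\in\fs$, $E\in\fq$. On two such vectors, both the pull-back of $\omega$ and the form $-d\bigl(\chi(g^{-1}dg)\bigr)$ take the value $\chi([Y+E,Y'+E'])$, because $\chi([E,E'])=0$. Write
\[
\chi(\sigma^{-1}d\sigma)=\la P,dt\ra+\sum_j\pi_j\,dx_j,\qquad P\in\fa' .
\]
The partial derivatives $\sigma^{-1}\partial\sigma$ give a basis of $\fs/\fq$, so $(P,\pi)$ are affine coordinates on each fibre. Therefore $(t,x;P,\pi)$ are Darboux coordinates that map $\Or$ onto $\R^{2d}$.

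We have $\lambda_H=\chi(\Ad_\sigma^{-1}H)$. For $H\in\fa'$ this equals $\la P,H\ra$. For $H\in\fa_\fq$, differentiating the identity
\[
e^{\varepsilon H}\sigma(t,x)=\sigma\bigl(t,(e^{\varepsilon\mu_j(H)}x_j)_j\bigr)e^{\varepsilon H}
\]
gives $\lambda_H=\sum_j\mu_j(H)x_j\pi_j+\xi(H)$.

On each of the $2^l$ components of $\{x_1\cdots x_l\ne0\}$, take $(t,\log|x_j|)$ as positions and $(P,x_j\pi_j)$ as momenta. These Darboux coordinates again fill $\R^{2d}$, and $\Lambda$ is an affine function of the momenta. This affine map is onto $\fa$. Otherwise some $\lambda_H$ with $H\neq0$ would be constant on $\Or$, and its flow would be trivial, contrary to Step 1. After an affine canonical change, $\Lambda$ consists of the first $r$ momenta. Restrict to $\Lambda\in C_+$ and apply $\Omega$. By Theorem~\ref{th:omega}, we get the required coordinates on an open subset of full measure in $\Or\cap U_{C_+}$.

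\textit{Step 3: for every chamber $C$, the set $\Or\setminus U_C$ has measure zero in $\Or$.} The leaf $\Or\subset\fp$ is a connected analytic manifold, and by Step 2 it contains regular elements. So its non-regular elements form a null set.

Let $L=\Ad_k\Lambda\in\Or$ with $\Lambda\in C$. By the Bruhat decomposition, $k=\kappa(n)w$, where $w\in K$ normalizes $\fa$ and $n\in N\cap wNw^{-1}$. Then $L=\Omega(B)$ for
\[
B=\Ad_n\Ad_w\Lambda\in\Ad_w\Lambda+(\fn\cap\Ad_w\fn),
\]
and $B$ lies in the same leaf as $L$. If $L\notin U_C$, then $w\notin Z$. In that case $w^{-1}\alpha<0$ for some simple root $\alpha$, and $B_\alpha=0$. By Step 1 such points $B$ form a null set in $\Or$, and so do their images under $\Omega$.
\end{proof}

The construction depends on the choice of a chamber. The two extreme choices are the wave operators of the Toda flow, and the passage from one to the other is its scattering map.

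Let $\mathcal D=\Omega^{-1}\bigl(\bigcap_CU_C\bigr)$. This set is open and dense in $\fb$. By Step 3 it is also dense in every leaf for which $I$ contains all simple roots; the other leaves reduce to this case as above. For $B\in\mathcal D$ and $w\in W$, let $R_w(B)$ be the unique point of $w\Lambda+\fn$ with the same image under $\Omega$ as $B$. For a simple root $\alpha$, let $G_\alpha$ be the connected subgroup of real rank one generated by $\fg_{\pm\alpha}$. Let $w_\alpha\in K\cap G_\alpha$ represent the reflection, and write $R_\alpha=R_{w_\alpha}$.

\begin{theorem}\label{th:scat}
\begin{enumerate}
\item[(i)] Let $L(t)$ solve \eqref{eq:toda}, and let $L(0)=\Omega(B^\pm)$ with $B^\pm\in\Lambda^\pm+\fn$, $\Lambda^\pm\in\pm C_+$. Then, as $t\to\pm\infty$,
\[
L(t)\to\Lambda^\pm,\qquad e^{t\alpha(\Lambda^\pm)}L_\alpha(t)\to B^\pm_\alpha\quad\text{for all }\alpha\in\Delta_+ .
\]
\item[(ii)] The maps $R_w$ define an action of $W$ on $\mathcal D$ by Poisson diffeomorphisms that preserve every leaf. The scattering map $B^-\mapsto B^+$ equals $R_{\alpha_1}\cdots R_{\alpha_l}$ for any expression $w_{\alpha_1}\cdots w_{\alpha_l}$ of the longest element of $W$.
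\item[(iii)] Let $\alpha$ be simple, and let $B\in\mathcal D$ have $(B_\alpha,B_{2\alpha})\neq0$. Then $R_\alpha(B)=\Ad_s^{-1}B$, where $s\in S\cap G_\alpha$ is determined by the rank one Gauss decomposition
\begin{equation}\label{eq:rank1}
\exp\Bigl(-\frac{B_\alpha}{\alpha(\Lambda)}-\frac{B_{2\alpha}}{2\alpha(\Lambda)}\Bigr)w_\alpha\in s\,(N\cap G_\alpha)\,Z .
\end{equation}
If $2\alpha$ is not a root, write $B_\alpha=xE$, where $x\in\R$ and $[E,E^T]$ is the coroot $\alpha^\vee$. Then
\begin{equation}\label{eq:two}
s^{-1}=\exp\bigl(\log|\tau|\,\alpha^\vee\bigr)\exp(\tau E^T),\qquad\tau=\alpha(\Lambda)/x .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We omit the signs $\pm$. By Theorem~\ref{th:omega} and its proof, $L(t)=\Ad_{s(t)}B(t)$, where $B_\gamma(t)=e^{-t\gamma(\Lambda)}B_\gamma$. In the limit $B(t)\to\Lambda$, so $s(t)\to1$ and $L(t)\to\Lambda$. The group $S$ does not raise weights. Hence
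\[
e^{t\alpha(\Lambda)}L_\alpha(t)=\sum_\gamma e^{-t(\gamma-\alpha)(\Lambda)}\bigl(\Ad_{s(t)}B_\gamma\bigr)_\alpha ,
\]
where $\gamma-\alpha$ is zero or a sum of positive roots. The term with $\gamma=\alpha$ tends to $B_\alpha$, and the others tend to zero.

(ii) The equality $R_wR_{w'}=R_{ww'}$ follows from uniqueness. Locally $R_w$ is the composition of $\Omega$ with a branch of $\Omega^{-1}$, so Theorem~\ref{th:omega} applies. The longest element takes $\Lambda^-$ to $\Lambda^+$.

(iii) Let $N'\subset N$ correspond to the positive roots not proportional to $\alpha$; it is normalized by $G_\alpha$. Write $B=\Ad_n\Lambda$ and $n=n'n_\alpha$ with $n'\in N'$, $n_\alpha\in N\cap G_\alpha$. Comparing the components in $\fg_\alpha$ and $\fg_{2\alpha}$ shows that $n_\alpha$ is the exponential in \eqref{eq:rank1}. Since $n_\alpha\ne1$, the Bruhat decomposition of $G_\alpha$ gives $n_\alpha w_\alpha=s\tilde n_\alpha z$ as in \eqref{eq:rank1}. Then
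\[
\tilde n=s^{-1}nw_\alpha z^{-1}=(s^{-1}n's)\,\tilde n_\alpha\in N,\qquad \kappa(\tilde n)=\kappa(n)w_\alpha z^{-1}.
\]
So the point $\Ad_{\tilde n}\Ad_{w_\alpha}^{-1}\Lambda=\Ad_s^{-1}B$ has the same image under $\Omega$ as $B$, and it equals $R_\alpha(B)$.

If $2\alpha$ is not a root, we compute in the group $SL_2(\R)$ associated with $E,\alpha^\vee,E^T$:
\[
\begin{pmatrix}1&-1/\tau\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}=
\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}
\begin{pmatrix}-1/\tau&0\\0&-\tau\end{pmatrix}
\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.
\]
The matrix $-1$ maps into $Z$, and \eqref{eq:two} follows.
\end{proof}

\section{The algebra $\mathfrak{sl}_4$}

We use the trace form. Let $L=\Psi\Lambda\Psi^T$ with $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_4)$, where $\Psi\in SO_4$ has positive leading principal minors. Factor $\Psi=sn$ with $s$ lower triangular and $n$ upper unitriangular. Then $B=n\Lambda n^{-1}$ is upper triangular with $B_{ii}=\lambda_i$. By Theorem~\ref{th:omega}, its entries, as functions of $L$, have the brackets
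\[
\{B_{ij},B_{kl}\}=\delta_{il}B_{kj}-\delta_{jk}B_{il},\qquad i\le j,\ k\le l .
\]

\paragraph{The commutative family.}
Put $b=B_{13}B_{24}/B_{14}$. Lemma~\ref{le:cascade} gives
\[
q_1=B_{12},\quad q_2=B_{13},\quad p_1=\frac{B_{24}}{B_{14}},\quad p_2=\frac{B_{34}}{B_{14}},\quad c_1=B_{14},\quad c_2=B_{23}-b .
\]
With $\partial_{ij}=\partial/\partial B_{ij}$, the coordinates \eqref{eq:coord} yield the following basis of $\mathscr A$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Field & Expression & Hamiltonian\\ \hline
$\partial_{u_1}$ & $B_{12}\partial_{12}-B_{24}\partial_{24}-b\,\partial_{23}$ & $v_1$\\ \hline
$\partial_{u_2}$ & $B_{13}\partial_{13}-B_{34}\partial_{34}+b\,\partial_{23}$ & $v_2$\\ \hline
$\partial_{\zeta_1}$ & $B_{14}\partial_{14}+B_{24}\partial_{24}+B_{34}\partial_{34}$ & $\lambda_4$\\ \hline
$\partial_{\zeta_2}$ & $(B_{23}-b)\,\partial_{23}$ & $\lambda_3-v_2$\\ \hline
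$\partial_{v_2}-\partial_{v_1}$ & $\frac{B_{14}}{B_{13}}\partial_{34}-\frac{B_{14}}{B_{12}}\partial_{24}-\frac{B_{13}}{B_{12}}\partial_{23}$ & $u_1-u_2+\zeta_2$\\ \hline
$\partial_{v_2}$ & $\frac{B_{14}}{B_{13}}\partial_{34}$ & none\\ \hline
\end{tabular}
\end{center}
The last field is Poisson, but it shifts the Casimir function $\lambda_2+\lambda_3-v_1-v_2$. This agrees with $\nu=6$ and $\ind\fs=1$.

\paragraph{Ratios of minors.}
Let $M_{ij}=\psi_{1i}\psi_{2j}-\psi_{1j}\psi_{2i}$, let $E_{ij}$ be the matrix units, and put
\[
D_{ij}=\sum_{l\ne i,j}\Bigl(\frac{M_{lj}}{M_{ij}}\,\frac{\T^{E_{il}}}{\lambda_i-\lambda_l}+\frac{M_{il}}{M_{ij}}\,\frac{\T^{E_{jl}}}{\lambda_j-\lambda_l}\Bigr).
\]
By Corollary~\ref{co:ham}, the logarithm of the invariant $|M_{13}M_{24}/(M_{14}M_{23})|$ from \cite{CSS} has the Hamiltonian field $D_{13}+D_{24}-D_{14}-D_{23}$.

\paragraph{Scattering.}
The following formulas hold for every $\mathfrak{sl}_n$. Put $\tau=(\lambda_i-\lambda_{i+1})/B_{i,i+1}$. The map $R_i$ of the $i$-th simple root exchanges $\lambda_i$ and $\lambda_{i+1}$, multiplies $B_{i,i+1}$ by $\tau^2$, and acts on the rest of the two rows and columns by
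\begin{align*}
(B_{ij},\,B_{i+1,j})&\mapsto\bigl(|\tau|B_{ij},\ |\tau|^{-1}(B_{i+1,j}+\tau B_{ij})\bigr),&& j>i+1,\\
(B_{ji},\,B_{j,i+1})&\mapsto\bigl(|\tau|^{-1}(B_{ji}-\tau B_{j,i+1}),\ |\tau|B_{j,i+1}\bigr),&& j<i .
\end{align*}
For $n=4$ the scattering map is $R_1R_2R_1R_3R_2R_1$. On the leaf of Jacobi matrices, $B$ is bidiagonal with $B_{i,i+1}=e^{x_i-x_{i+1}}$, and $R_i$ becomes
\[
(x_i,x_{i+1})\mapsto\bigl(x_{i+1}+\log|\lambda_i-\lambda_{i+1}|,\ x_i-\log|\lambda_i-\lambda_{i+1}|\bigr).
\]
These are the two-particle phase shifts of Moser \cite{Mo}.

\section{Conclusions and remarks}

The Hamiltonians in Theorem~\ref{th:main}(iv) commute only up to constants. This is why the number of commuting Hamiltonian fields can exceed half the dimension of a leaf. On generic leaves, families in involution were constructed in \cite{DLNT} for $\mathfrak{sl}_n$, together with angle variables, and in \cite{GS} for other split simple algebras. The paper \cite{GS} also proves non-commutative integrability. Lax forms for the flows of the integrals of \cite{DLNT} are given in \cite{CST0}.

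The linearization of the flow on a single isospectral manifold is due to Leite, Saldanha and Tomei \cite{LST} for tridiagonal matrices, and to Mart\'inez Torres and Tomei \cite{MT} for all real forms. The first of these papers also uses the charts to compute the wave and scattering maps of the ordinary Toda chain. What we add is that the charts fit together into a Poisson map preserving all leaves. Our proof shows that $B\mapsto s(B)$ is a Lagrangian bisection, a device used for other Poisson maps in \cite{AM}. The statement is close in spirit to Vinberg's correspondence between the cotangent bundles of a $G$-variety and of its variety of horospheres \cite{V}.

Canonical coordinates built from polarizations are classical; see \cite{KP}. The unipotent factor in \eqref{eq:two}, taken alone, gives in the split case the birational Weyl group action of Noumi and Yamada \cite{NY}. The factor in $A$ carries the phase shifts.

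Our symmetries are defined on an open dense set, and in general they have poles on its complement. They are rational in the eigenvalues and eigenvectors, and hence algebraic in $L$. We have also worked only with the linear bracket on $\fp$. The paper \cite{CSS} raises a similar question for the Poisson--Lie bracket on $G/K$ studied by Reshetikhin and Schrader \cite{RS}. We have not treated that case. It would be natural to look there for a trigonometric version of \eqref{eq:r} and a multiplicative version of Theorem~\ref{th:omega}.

\end{document}
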